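\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gE}{\mathfrak{g}_E}
\newcommand{\fR}{\mathfrak{R}^\nabla}
\newcommand{\sS}{\mathscr{S}^\nabla}

\begin{document}

\title[Morse index of a $G_2$-instanton]{Morse Index of the Standard $G_2$-Instanton over $S^7$ via a Weitzenb\"ock Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

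\begin{abstract}
In this paper, we give a short proof of the theorem of Han and Wen that the standard $G_2$-instanton on $S^7$ has Yang--Mills Morse index $8$ and nullity $20$, including the explicit description of the negative and null eigenspaces. We write the second variation as a sum of squares minus three times the squared $L^2$-norm. This places every nonpositive eigenform in the kernel of a horizontal Dirac operator, and the kernel is found with spherical harmonics. No representation theory of $\operatorname{Sp}(2)$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle with compact structure group over a closed Riemannian manifold, and let $\gE$ be its adjoint bundle. A connection $\nabla$ with curvature $F$ is Yang--Mills if it is a critical point of $\frac12\int|F|^2dV$. On the Coulomb slice $\ker\delta^\nabla\subset\Omega^1(\gE)$, the Hessian at such a connection is represented by the Jacobi operator
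\begin{align*}
\sS=\Delta^\nabla+\fR,\qquad \fR(B)(Y)=\sum_r[F(e_r,Y),B(e_r)],
\end{align*}
where $\Delta^\nabla$ is the covariant Hodge Laplacian and $\{e_r\}$ is an orthonormal frame \cite{BL}. The Morse index $i(\nabla)$ and the nullity $n(\nabla)$ count, with multiplicity, the negative and zero eigenvalues of $\sS|_{\ker\delta^\nabla}$.

By a theorem of Simons, no nonflat Yang--Mills connection on $S^n$ is stable when $n\ge5$ (see \cite{BL}). Nayatani and Urakawa \cite{NU} improved this to $i(\nabla)\ge n+1$, and Ni \cite{Ni} showed that $4-n$ is an eigenvalue of multiplicity at least $n+1$. On $S^7$, examples arise by pulling back anti-self-dual connections under the Hopf fibration $\phi:S^7\to S^4$. Waldron \cite{AW} studied their deformations as $G_2$-instantons. The pullback of the BPST instanton \cite{BPST} is called the standard $G_2$-instanton.

Han and Wen \cite{HW} determined its index and nullity. They use the Peter--Weyl theorem for $\operatorname{Sp}(2)$, a branching rule and an estimate that leaves four representations, which they then treat by explicit matrix calculations. In this paper, we prove their two theorems by a direct argument. We view $S^7$ as the unit sphere in $\HH^2$, write $\dagger$ for the conjugate transpose, and set $\Pi=I-xx^\dagger$ for $x\in S^7$.

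\begin{theorem}[Han--Wen]\label{thm1}
For the standard $G_2$-instanton $\nabla$, the operator $\sS|_{\ker\delta^\nabla}$ has exactly one negative eigenvalue, namely $-3$. Its eigenspace is $\{i_{\Pi v}F\mid v\in\HH^2\}$ and has dimension $8$. Hence $i(\nabla)=8$, and equality holds in the bound of Nayatani and Urakawa.
\end{theorem}

\begin{theorem}[Han--Wen]\label{thm2}
For the same connection, $n(\nabla)=20$. The kernel of $\sS|_{\ker\delta^\nabla}$ consists of the forms $i_VF$ with $V$ in the $20$-dimensional space
\begin{align*}
\mathcal V=\{\Pi(M_0x+M_1xi+M_2xj+M_3xk)\mid M_a\in M_2(\HH),\ M_a^\dagger=M_a,\ \operatorname{tr}M_a=0\}.
\end{align*}
\end{theorem}

The main step is to regard a $1$-form as a section $B=b+xf$ of $\HH^2\otimes\gE$, with $b$ horizontal. We show that
\begin{align}\label{squares}
(\sS B,B)+3\|B\|^2=\|\bar\nabla_vB\|^2+\|\cD b+2f\|^2+\|\nabla_hf\|^2+8\|f\|^2.
\end{align}
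Here $\cD$ is a horizontal Dirac operator, $\bar\nabla_v$ is the componentwise derivative along the Hopf fibers, and $\nabla_h$ is the horizontal derivative. The eigenvalues $-3$ and $0$ then come from the first two eigenvalues, $0$ and $3$, of the fiber $S^3$. Besides the Bochner formula and the spectral theorem, the proof uses only spherical harmonics on $S^3$ and $S^7$.

\begin{remark}
Several ingredients have precedents. Waldron \cite{AW} separated the horizontal and vertical parts of a variation, and proved by a Weitzenb\"ock argument that the vertical part vanishes for infinitesimal instanton deformations in Coulomb gauge. His argument uses the linearized instanton equation, which we do not assume. Loubeau and Slobodeanu \cite{LS} computed the index of harmonic morphisms $S^3\to S^2$ by decomposing along the Hopf circles and using a horizontal first-order operator with a spectral gap. Section \ref{sec:reduction} has the same outline; see also \cite{CWZ} for Hopf maps in higher dimensions. The link between the Jacobi and Dirac operators of a four-dimensional instanton is classical \cite{BCL}, and \eqref{polynomial} is a twisted form of the Weitzenb\"ock formula for the Killing connection used by B\"ar \cite{Bar}.
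\end{remark}

\section{Preliminaries}

\subsection{The Hopf fibration and the BPST connection}
Scalars act on $\HH^2$ from the right, and $\langle v,w\rangle=\operatorname{Re}(v^\dagger w)$. Tensor products are over $\mathbb R$, and $(\cdot,\cdot)$ is the $L^2$ inner product. Put $(u_0,u_1,u_2,u_3)=(1,i,j,k)$. The Hopf fiber through $x$ is $\{xq\mid q\in\operatorname{Sp}(1)\}$, with orthonormal frame $\xi_a=xu_a$, $1\le a\le3$. The horizontal space $\cH_x=\Pi\HH^2$ is a quaternionic line, and $\cH_{xq}=\cH_x$.

From now on, $e_1,\dots,e_4$ is a local orthonormal frame of $\cH$, and $X,Y$ are horizontal. If $y\in\cH_x$ is a unit vector, then $\Pi=yy^\dagger$ and $e_r=yq_r$ for an orthonormal basis $\{q_r\}$ of $\HH$. Therefore
\begin{gather}
e_re_s^\dagger+e_se_r^\dagger=2\delta_{rs}\Pi,\qquad e_r^\dagger e_s+e_s^\dagger e_r=2\delta_{rs},\label{clifford}\\
X^\dagger Y=\sum_{a=0}^3\langle Xu_a,Y\rangle u_a,\qquad \sum_re_rue_r^\dagger=0\quad(u\in\operatorname{Im}\HH).\label{algebra}
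\end{gather}
Give $\cH$ the connection $\nabla=\Pi\circ d$. The products $X^\dagger Y$ and $Xq$, $q\in\HH$, obey the Leibniz rule for this connection. Differentiating $x^\dagger Y=0$ gives
\begin{align}\label{gauss}
d_XY=\nabla_XY-xX^\dagger Y.
\end{align}
Since $d_X\Pi=-Xx^\dagger-xX^\dagger$, the curvature of $\cH$ is
\begin{align}\label{R}
R(X,Y)=\Pi[d_X\Pi,d_Y\Pi]\Pi=XY^\dagger-YX^\dagger.
\end{align}

The bundle $(\cH,\nabla)$ is pulled back from the orthogonal complement of the tautological line bundle over $S^4=\HH P^1$. That bundle, with its projected connection, is the BPST instanton \cite{At}. Thus for the standard $G_2$-instanton,
\begin{align*}
(\gE)_x=\{A\in\mathfrak{sp}(2)\mid Ax=0\},\qquad\nabla A=\Pi(dA)\Pi,\qquad F=R.
\end{align*}
The map $[g,A]\mapsto gAg^{-1}$ identifies the homogeneous model in \cite{HW} with this one.

Orient $S^4$ so that the forms $\langle Xu_a,Y\rangle$, $1\le a\le3$, are self-dual. The curvature $F$ of the pullback of an anti-self-dual connection then vanishes on vertical vectors and satisfies the equivalent conditions
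\begin{align}\label{ASD}
F(Xq,Yq)=F(X,Y)\quad(q\in\operatorname{Sp}(1)),\qquad\sum_rF(e_r,e_ru_a)=0\quad(1\le a\le3).
\end{align}
The first condition is evident for $F=R$. Until the end of Section \ref{sec:reduction}, $\gE$ may be the adjoint bundle of any such pullback.

\subsection{Horizontal and vertical Laplacians}
For a metric connection on a bundle over $S^7$, set
\begin{align*}
\nabla^2_{rs}=\nabla_{e_r}\nabla_{e_s}-\nabla_{\nabla_{e_r}e_s},\qquad\Delta_h=-\sum_r\nabla^2_{rr},\qquad\Delta_v=-\sum_{a=1}^3\nabla_{\xi_a}\nabla_{\xi_a}.
\end{align*}
The integral curves of $\xi_a$ are geodesics, and by \eqref{gauss} the Levi-Civita derivative of $e_r$ along itself is $\nabla_{e_r}e_r$. Hence the rough Laplacian is $\Delta_h+\Delta_v$, and a horizontal field $Z$ has divergence $\sum_r\langle\nabla_{e_r}Z,e_r\rangle$. In particular, $(\Delta_h\psi,\psi)=\|\nabla_h\psi\|^2\ge0$ for every section $\psi$.

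All the bundles used below are pulled back from $S^4$ together with their connections. On each Hopf fiber, a section is therefore a function with values in a fixed vector space, and $\Delta_v$ is the Laplacian of the unit $3$-sphere. Its eigenvalues are $m(m+2)=0,3,8,\dots$, where $m$ is the degree of a spherical harmonic on the fiber.

\section{The extended Jacobi operator}

\subsection{A horizontal Dirac operator}
For sections $b$ of $\cH\otimes\gE$ and $f$ of $\HH\otimes\gE$, define
\begin{align*}
\cD b=\sum_re_r^\dagger\nabla_{e_r}b,\qquad\cD^*f=-\sum_re_r\nabla_{e_r}f,\qquad Kf=\sum_{a=1}^3u_a\nabla_{\xi_a}f.
\end{align*}
We identify $b$ with a horizontal $1$-form by means of the metric. The divergence formula above shows that $\cD^*$ is the formal adjoint of $\cD$, and that
\begin{align}\label{coulomb}
\delta^\nabla b=-\operatorname{Re}\cD b.
\end{align}

\begin{lemma}\label{lem:W}
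We have $\cD^*\cD=\Delta_h+12+2\fR$ and $\cD\cD^*=\Delta_h+4K$.
\end{lemma}

\begin{proof}
Let $C_{rs}=\nabla^2_{rs}-\nabla^2_{sr}$. By \eqref{clifford},
\begin{align*}
\cD^*\cD=\Delta_h-\frac12\sum_{r,s}e_re_s^\dagger C_{rs},\qquad\cD\cD^*=\Delta_h-\frac12\sum_{r,s}e_r^\dagger e_sC_{rs}.
\end{align*}
By \eqref{gauss}, the vertical part of $[e_r,e_s]$ is $-2x\operatorname{Im}(e_r^\dagger e_s)$. Hence
\begin{align*}
C_{rs}=\Omega(e_r,e_s)-2\sum_{a=1}^3\langle e_ru_a,e_s\rangle\nabla_{\xi_a},
\end{align*}
where the curvature $\Omega$ is $R+\operatorname{ad}F$ on $\cH\otimes\gE$ and $\operatorname{ad}F$ on $\HH\otimes\gE$.

In $\cD^*\cD$, the coefficient of $\nabla_{\xi_a}$ is $\sum_re_r\bar u_ae_r^\dagger=0$. For each of the twelve ordered pairs $r\ne s$ we have $R(e_r,e_s)=2e_re_s^\dagger$ and $(e_re_s^\dagger)^2=-\Pi$, so $R$ contributes $12$. By \eqref{algebra} and \eqref{ASD},
\begin{align*}
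\sum_{r,s}\langle Y,e_re_s^\dagger X\rangle F(e_r,e_s)=\sum_{a=0}^3F(Y\bar u_a,X\bar u_a)=4F(Y,X).
\end{align*}
Writing $b=\sum_te_t\otimes b(e_t)$, we see that the contribution of $F$, evaluated on $Y$, is $-2\sum_t[F(Y,e_t),b(e_t)]=2\fR(b)(Y)$.

In $\cD\cD^*$, the coefficient of $\nabla_{\xi_a}$ is $\sum_re_r^\dagger e_ru_a=4u_a$. The curvature term vanishes, because $\sum_{r,s}e_r^\dagger e_s\otimes F(e_r,e_s)=\sum_{a=1}^3u_a\otimes\sum_rF(e_r,e_ru_a)=0$.
\end{proof}

\subsection{The extended Jacobi formula}
Let $\bar\nabla$ be the connection on $\HH^2\otimes\gE$ that is trivial on the first factor. Every section of this bundle splits as
\begin{align*}
B=b+xf,\qquad b=\Pi B,\quad f=x^\dagger B.
\end{align*}
The $\gE$-valued $1$-forms are the sections tangent to $S^7$. On a $1$-form, $\fR B=\fR b$ is horizontal, and we use this formula to extend $\fR$ to all sections. Define the self-adjoint elliptic operator
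\begin{align*}
\cJ=\bar\nabla^*\bar\nabla+5+2\fR.
\end{align*}
The Bochner formula \cite[Theorem 3.2]{BL} on $S^7$ reads $\sS=(\nabla^{LC})^*\nabla^{LC}+6+2\fR$, where $\nabla^{LC}$ is the Levi-Civita connection coupled to $\gE$. For a $1$-form $B$ and any tangent vector $Z$, the Gauss formula gives $\bar\nabla_ZB=\nabla^{LC}_ZB-x\otimes B(Z)$. Consequently,
\begin{align}\label{SJ}
(\sS B,B')=(\cJ B,B')\qquad\text{for all }B,B'\in\Omega^1(\gE).
\end{align}

\begin{proposition}\label{prop:J}
We have $\cJ=\Delta_v-3+\cA$, where $\Delta_v$ is taken with respect to $\bar\nabla$ and
\begin{align*}
\cA(b+xf)=(\cD^*\cD b+2\cD^*f)+x(2\cD b+\Delta_hf+12f).
\end{align*}
In particular,
\begin{align}\label{A}
(\cA B,B)=\|\cD b+2f\|^2+\|\nabla_hf\|^2+8\|f\|^2.
\end{align}
Moreover, $\cJ$ commutes with $\Delta_v$ and with the translations $(T_qB)(x)=B(xq)$, $q\in\operatorname{Sp}(1)$.
\end{proposition}

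\begin{proof}
By \eqref{gauss},
\begin{align*}
\bar\nabla_X(b+xf)=(\nabla_Xb+Xf)+x(\nabla_Xf-X^\dagger b).
\end{align*}
Applying this twice, in a frame with $\nabla e_r=0$ at the point considered, gives
\begin{align*}
-\sum_r\bar\nabla^2_{rr}B=(\Delta_hb+2\cD^*f+4b)+x(\Delta_hf+2\cD b+4f).
\end{align*}
Adding $8B+2\fR b$ and using Lemma \ref{lem:W}, we obtain the formula for $\cA$, and \eqref{A} follows.

The map $x\mapsto xq$ is an isometry covering the identity of $S^4$, so $T_q$ commutes with $\bar\nabla^*\bar\nabla$. Since $F$ is a pullback, \eqref{ASD} gives $F_{xq}(X,Y)=F_x(X\bar q,Y\bar q)=F_x(X,Y)$ on $\cH_{xq}=\cH_x$. Thus $T_q$ also commutes with $\fR$, and hence with $\cJ$. Differentiating in $q$ shows that $\cJ$ commutes with each $\bar\nabla_{\xi_a}$, and so with $\Delta_v$.
\end{proof}

Together with \eqref{SJ}, this proves \eqref{squares}.

\section{The nonpositive spectrum}

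\subsection{Reduction to the kernel of $\cD$}\label{sec:reduction}
Let $\cN_\nu=\{b\in\Gamma(\cH\otimes\gE)\mid\cD b=0,\ \Delta_vb=\nu b\}$.

\begin{proposition}\label{prop:reduction}
The only possible nonpositive eigenvalues of $\sS|_{\ker\delta^\nabla}$ are $-3$ and $0$. Their eigenspaces are $\cN_0$ and $\cN_3$, respectively.
\end{proposition}

\begin{proof}
We first prove the same statement for $\cJ$. By Proposition \ref{prop:J}, $\cJ=\nu-3$ on $\cN_\nu$. Conversely, let $\cJ B=\lambda B$ with $B\ne0$ and $\lambda\le0$. The eigenspace is finite-dimensional and invariant under $\Delta_v$, so we may assume that $\Delta_vB=\nu B$. Either $\nu\ge3$ or $\nu=0$.

\emph{Case 1: $\nu\ge3$.} Here $(\cA B,B)=(\lambda+3-\nu)\|B\|^2\le0$. By \eqref{A}, we get $f=0$, $\cD b=0$, $\nu=3$ and $\lambda=0$. Thus $B\in\cN_3$.

\emph{Case 2: $\nu=0$.} Now $B$ is constant on the fibers. Consider the symmetric operator
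\begin{align*}
\bD(b+xf)=\cD^*f+x\cD b.
\end{align*}
Since $2\bD=\Pi\cJ(I-\Pi)+(I-\Pi)\cJ\Pi$, it commutes with every $T_q$, and so preserves the fiberwise constant sections. For such a section, $f=x^\dagger B$ satisfies $f(xq)=\bar qf(x)$. Hence $Kf=3f$, and Lemma \ref{lem:W} gives $\cD\cD^*f=(\Delta_h+12)f$. On fiberwise constant sections, Proposition \ref{prop:J} therefore becomes
\begin{align}\label{polynomial}
\cJ=\bD^2+2\bD-3.
\end{align}
So $\bD$ preserves the finite-dimensional space of fiberwise constant $\lambda$-eigensections, and we may assume that $\bD B=\tau B$. Then $(\tau+3)(\tau-1)=\lambda\le0$, so $\tau^2\le9$. The equation $(\Delta_h+12)f=\cD\cD^*f=\tau^2f$ now forces $f=0$. Hence $\cD b=\tau f=0$, so $B\in\cN_0$ and $\lambda=-3$.

Finally, the elements of $\cN_0\oplus\cN_3$ are $1$-forms, and they lie in $\ker\delta^\nabla$ by \eqref{coulomb}. By \eqref{SJ}, $\sS$ equals $-3$ on $\cN_0$, vanishes on $\cN_3$, and is positive definite on the $1$-forms orthogonal to both.
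\end{proof}

\subsection{Calculation of the kernel of $\cD$}
We now take $\nabla$ to be the standard $G_2$-instanton, so that $F=R$.

\begin{lemma}\label{lem:kerD}
The map $V\mapsto i_VF$ is an isomorphism from $\{V\in\Gamma(\cH)\mid\Delta_hV=4V\}$ onto $\ker\cD$.
\end{lemma}

\begin{proof}
Fix a unit vector $y\in\cH_x$ and put $\sigma_a=yu_ay^\dagger$ for $1\le a\le3$. These form a basis of $(\gE)_x$ and act on $\cH_x$ as skew isometries satisfying the quaternion relations. By \eqref{R},
\begin{align*}
F(X,Y)=-2\sum_{a=1}^3\langle\sigma_aX,Y\rangle\sigma_a.
\end{align*}
Write $b\in(\cH\otimes\gE)_x$ as $b=\sum_{a=1}^3\sigma_aV_a\otimes\sigma_a$ with $V_a\in\cH_x$. Then $i_VF$ corresponds to $V_1=V_2=V_3=-2V$, and
\begin{align*}
\fR(b)=-2\sum_{a\ne c}\sigma_a\sigma_cV_c\otimes[\sigma_a,\sigma_c]=-4\sum_{t=1}^3\sigma_t\Big(\sum_{c\ne t}V_c\Big)\otimes\sigma_t.
\end{align*}
Thus $\fR=-8$ on the subbundle $\{i_VF\}$, and $\fR=4$ on its orthogonal complement $\{V_1+V_2+V_3=0\}$.

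The injective bundle map $V\mapsto i_VF$ is parallel, by \eqref{R} and the Leibniz rule. So $\Delta_h$ preserves both subbundles. By Lemma \ref{lem:W}, $\cD^*\cD=\Delta_h+20>0$ on the complement, while $\cD^*\cD(i_VF)=i_{(\Delta_h-4)V}F$.
\end{proof}

\begin{lemma}\label{lem:V}
The solutions $V\in\Gamma(\cH)$ of $\Delta_hV=4V$ are exactly the fields
\begin{align*}
V=\Pi v+\sum_{a=0}^3\Pi M_axu_a,\qquad v\in\HH^2,\quad M_a^\dagger=M_a,\quad\operatorname{tr}M_a=0,
\end{align*}
and $V$ determines $v,M_0,\dots,M_3$ uniquely.
\end{lemma}

\begin{proof}
Let $\cD_0$ be the operator $\cD$ with $\gE$ replaced by the trivial flat real line bundle. By Lemma \ref{lem:W}, the equation is $\cD_0^*\cD_0V=16V$. Its solutions correspond bijectively, through $V=\cD_0^*f$, to the functions $f:S^7\to\HH$ with $\cD_0\cD_0^*f=16f$.

Since $[\xi_1,\xi_2]=2\xi_3$ and cyclically, we have $K^2=\Delta_v+2K$. If $\Delta=\Delta_h+\Delta_v$ is the Laplacian of $S^7$, then
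\begin{align*}
\cD_0\cD_0^*=\Delta_h+4K=\Delta+6K-K^2.
\end{align*}
The $\xi_a$ are Killing fields, so $K$ is symmetric and commutes with $\Delta$. We may therefore assume that $f\ne0$ is a spherical harmonic of degree $d$ with $Kf=\kappa f$. Restricting to a fiber gives $\kappa(\kappa-2)=m(m+2)$ for some integer $0\le m\le d$. Hence $\kappa$ is an integer and $\kappa\le d+2$. As $\Delta f=d(d+6)f$, the equation becomes
\begin{align*}
(d+\kappa)(d+6-\kappa)=16.
\end{align*}
The factors are integers with positive even sum, and the second is at least $4$. So they are $(4,4)$ or $(2,8)$, that is, $(d,\kappa)=(1,3)$ or $(2,0)$.

If $d=1$, then $f$ is real linear and $Kf(x)=\sum_{a=1}^3u_af(xu_a)$. Each summand has the same $L^2$-norm as $f$. Thus $Kf=3f$ if and only if $f(xu_a)=\bar u_af(x)$ for all $a$, that is, $f=x^\dagger v$ with $v\in\HH^2$.

If $d=2$, then $Kf=0$ if and only if $f$ is constant on the fibers. This says that the real components of $f$ are harmonic quadratic forms invariant under $\operatorname{Sp}(1)$. Equivalently, $f=\sum_{a=0}^3(x^\dagger M_ax)u_a$ with $M_a$ quaternionic Hermitian and traceless.

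It remains to observe that
\begin{align*}
\cD_0^*(x^\dagger v)=-\sum_re_re_r^\dagger v=-4\Pi v,\qquad\cD_0^*\big((x^\dagger M_ax)u_a\big)=-2\sum_re_r\langle e_r,M_ax\rangle u_a=-2\Pi M_axu_a.
\end{align*}
Uniqueness holds because $V$ determines $f$.
\end{proof}

\subsection{The index and the Jacobi kernel}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Lemmas \ref{lem:kerD} and \ref{lem:V} describe $\ker\cD$. On each Hopf fiber, $\Pi v$ is constant and the fields in $\mathcal V$ are linear. So $\Delta_v$ acts on them by $0$ and $3$, respectively. Since $\Delta_v(i_VF)=i_{\Delta_vV}F$, we obtain
\begin{align*}
\cN_0=\{i_{\Pi v}F\mid v\in\HH^2\},\qquad\cN_3=\{i_VF\mid V\in\mathcal V\}.
\end{align*}
The traceless Hermitian matrices in $M_2(\HH)$ form a real space of dimension $5$. Hence $\dim\cN_0=8$ and $\dim\cN_3=\dim\mathcal V=20$. Both theorems now follow from Proposition \ref{prop:reduction}.
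\end{proof}

\begin{remark}
Proposition \ref{prop:reduction} also applies to the pullback of any anti-self-dual $\operatorname{SU}(2)$-connection of charge $c\ge1$. Combined with two classical dimension counts on $S^4$, which were not used above, it gives
\begin{align*}
i(\nabla)=8c,\qquad n(\nabla)=4(8c-3).
\end{align*}
Indeed, $x\HH\oplus\cH$ descends to the spinor bundle of $S^4$, with Clifford multiplication $xX^\dagger-Xx^\dagger$. On fiberwise constant sections, $\bD$ is the Dirac operator coupled to the adjoint bundle. Its kernel is $\cN_0$ and lies in one half-spinor bundle. By the index theorem, $\dim_{\mathbb C}\cN_0=|c_2(\mathfrak g_E\otimes\mathbb C)|=4c$.

A fiberwise linear section $b$ is uniquely a sum $\sum_{a=0}^3b_au_a$ with $b_a(xq)=b_a(x)q$, where $b_a(x)=\frac14\sum_{t=0}^3b(xu_t)\bar u_a\bar u_t$. Both $T_q$ and right multiplication preserve $\ker\cD$, so $\cD b=0$ if and only if every $\cD b_a=0$. Each $b_a$ is the pullback of a $1$-form $\alpha$ on $S^4$, and by \eqref{algebra} the equation $\cD b_a=0$ says that $\delta^\nabla\alpha=0$ and $(d^\nabla\alpha)^+=0$. These equations have $8c-3$ independent solutions \cite{AHS}.
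\end{remark}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Geometry of Yang--Mills Fields}, Scuola Normale Superiore, Pisa, 1979.

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{Bar} C. B\"ar, \emph{The Dirac operator on space forms of positive curvature}, J. Math. Soc. Japan \textbf{48} (1996), 69--83.

\bibitem{BPST} A. A. Belavin, A. M. Polyakov, A. S. Schwartz and Yu. S. Tyupkin, \emph{Pseudoparticle solutions of the Yang--Mills equations}, Phys. Lett. B \textbf{59} (1975), 85--87.

\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem{BCL} L. S. Brown, R. D. Carlitz and C. Lee, \emph{Massless excitations in pseudoparticle fields}, Phys. Rev. D \textbf{16} (1977), 417--422.

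\bibitem{CWZ} Q. Chen, G. Wang and M. Zhang, \emph{Harmonic maps from $\mathbb S^{2n+1}$ into $\mathbb{CP}^n$ with least Morse index}, arXiv:2609.37945.

\bibitem{HW} X. Han and Y. Wen, \emph{Morse index of a $G_2$-instanton over $S^7$}, arXiv:2609.14369.

\bibitem{LS} E. Loubeau and R. Slobodeanu, \emph{The index of conformal Hopf maps}, arXiv:2610.17087.

\bibitem{NU} S. Nayatani and H. Urakawa, \emph{Morse indices of Yang--Mills connections over the unit sphere}, Compositio Math. \textbf{98} (1995), 177--192.

\bibitem{Ni} L. Ni, \emph{A multiplicity estimate for the Jacobi operator of a nonflat Yang--Mills field over $\mathbb S^m$}, arXiv:2209.08090.

\bibitem{AW} A. Waldron, \emph{$G_2$-instantons on the $7$-sphere}, arXiv:2002.02386.

\end{thebibliography}

\end{document}
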